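\documentclass{article}
\begin{document}
\thispagestyle{empty}
\begin{center}{INFLATION WITHOUT ANTIGRAVITY:\\
THE LIMITING LAW OF EXPANSION AND ITS REALIZATION}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}
\begin{center}{ABSTRACT}\end{center}
Carmeli obtained from cosmological relativity, with gravitation neglected, a
growth of the volume of the early Universe by the factor $10^{50}$, and
presented it as inflation without antigravity. In this paper gravitation is
kept, and we determine how much inflation is possible without antigravity. By
the latter we mean that the strong energy condition holds in a spacetime with
$n$ compact extra dimensions.

The main result is that the four-dimensional scale factor satisfies
$\int^\infty S^{-1/m_n}dt=\infty$, where $m_n$ is an explicit number, about
$1.125$ in seven dimensions. The exponent is the best possible. The warp factor
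and the internal metric may depend in any way on time and on the internal
coordinates. This threshold was previously known only under a pointwise
restriction on their time dependence.

We then show that every power law $S\propto t^m$ with $1<m<m_n$ is produced by
massless scalar fields without a potential, as an attractor. In seven dimensions
the factor $10^{50}$ is reached, with acceleration, in 15 decades of cosmic time
instead of Carmeli's 100. Finally, we prove that no corresponding limit exists
for a finite time. Every expansion with pressure less than the energy density
can occur, including de Sitter expansion for any finite number of e-folds.

\section{Introduction}
Inflation [1] is usually attributed to matter whose gravitational effect is
repulsive. Carmeli [2] proposed that such antigravity is unnecessary. From his
cosmological transformation he found, for the volumes of the Universe at two
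early times $T_1$ and $T_2$ after the Big Bang,
$$V_2/V_1\approx\sqrt{T_2/T_1}.\eqno(1)$$
This equals $10^{50}$ for $T_1=10^{-132}$ sec and $T_2=10^{-32}$ sec. But
Eq.~(1) leaves out gravitation, the time $T_1$ lies far below the Planck time,
and the corresponding scale factor $T^{1/6}$ decelerates. Attractive gravity
permits no acceleration in a four-dimensional Friedmann universe. One is thus
led to more dimensions, as in the seven-dimensional cosmology of Krori
{\it et al.} reviewed in Ref.~2.

Much is known in that setting. Static compact extra dimensions do not help
[3,4], whereas time-dependent ones allow a transient acceleration [5]. Wesley
[6] found a threshold rate of expansion and bounded the number of e-folds
above it (see also Ref.~7). Russo and Townsend [8] gave metrics that accelerate
forever at rates up to the same threshold. The bounds in these papers rest on a
restriction: the density whose integral over the extra dimensions fixes Newton's
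constant must be independent of time at each point. Koster and Postma [9]
stressed that this is an additional assumption.

Less is known without it. Russo and Townsend [10] argued that the strong and
dominant energy conditions together drive an exactly de Sitter compactification
toward a singular metric, possibly only asymptotically. They left open which
other rates of expansion are allowed. Faruk [11] obtained a bounce for which the
null energy condition holds on the average over the extra dimensions. Recently
Tonioni [12] proved, without the restriction, that $\int^\infty dt/S=\infty$
under a strengthened form of the strong energy condition. That conclusion is
false under the ordinary condition, as the metrics of Ref.~8 show.

Three problems are solved here. The first is to find the fastest lasting
expansion that the ordinary strong energy condition allows, with no restriction
on the time dependence (Sections 2 and 3). The second, posed in Ref.~8, is to
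find a field theory which produces the accelerating metrics. Its solution gives
our replacement for Eq.~(1) (Section 4). The third is to decide whether the
bounds on the number of e-folds survive when the restriction is dropped. They do
not (Section 5).

The cosmological transformation is not used. Also, in the metric of Krori
{\it et al.} the extra coordinates are velocities and enter with the same sign
as the time. We take them spacelike and compact, since an energy condition
requires a single time.

\section{Consequences of the Strong Energy Condition}
In this section we fix the assumptions and derive an inequality along a single
geodesic. We put $c=1$ and use the signature $(-,+,\ldots,+)$.

\subsection{The Metric}
Let $Y$ be a compact connected manifold without boundary, of dimension
$n\geq1$, and let ${\bf x}=(x^1,x^2,x^3)$. We consider any smooth metric
$$ds^2=\Omega^2(t,y)\left[-dt^2+S^2(t)\,d{\bf x}^2\right]
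+h_{ab}(t,y)\,dy^ady^b,\eqno(2)$$
where $t_0\leq t<t_1\leq\infty$, the functions $\Omega$ and $S$ are positive,
and $h_{ab}$ is a Riemannian metric on $Y$ with determinant $h$. As in
Refs.~8, 10 and 12, the metric in brackets is normalized so that Newton's
constant in four dimensions is constant (the Einstein frame):
$$\int_Y\Omega^2\sqrt h\,d^ny=Z=\mbox{const}.\eqno(3)$$
The restriction mentioned in the Introduction is
$\partial_t(\Omega^2\sqrt h)=0$. We do {\it not} assume it.

The absence of antigravity is expressed by the strong energy condition,
$$R_{MN}u^Mu^N\geq0\quad\mbox{for every timelike }u.\eqno(4)$$
By continuity it holds for null vectors too. We shall need the numbers
$$\epsilon=\frac{2n}{5n+12+\sqrt{24(n+2)(n+3)}},\hspace{8mm}
m_n=\frac{1}{1-\epsilon}.\eqno(5)$$
One has $0<\epsilon<1/4$, and $\epsilon$ is the smaller root of
$$n\epsilon^2-4(5n+12)\epsilon+4n=0.\eqno(6)$$

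\subsection{The Focusing Inequality}
Let $B$ be the $(n+1)$-dimensional spacetime ${\bf x}=\mbox{const}$. Its line
element and volume element are
$$ds_B^2=-\Omega^2dt^2+h_{ab}\,dy^ady^b,\hspace{8mm}
dB=\Omega\sqrt h\,dt\,d^ny.\eqno(7)$$
By Eq.~(3), every function $\varphi(t)\geq0$ satisfies
$$\int_B\varphi\,\Omega\,dB=Z\int_{t_0}^{t_1}\varphi\,dt.\eqno(8)$$

The metric (2) is the warped product $ds_B^2+A^2d{\bf x}^2$, with $A=\Omega S$.
Along a timelike geodesic of $B$, with unit tangent $u$ and proper time $\tau$,
we therefore have ${\rm Ric}(u,u)={\rm Ric}_B(u,u)-3\ddot A/A$ [13]. A dot
always denotes $d/d\tau$.

Suppose that the geodesic belongs to a family which is orthogonal to a spacelike
hypersurface of $B$, or which converges on one event. Let $J=j^n$ be the
transverse volume element of the family in $B$. As long as $J>0$, the
Raychaudhuri equation gives $n\ddot\jmath/j\leq-{\rm Ric}_B(u,u)$. Hence
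Eq.~(4) implies $3\ddot A/A+n\ddot\jmath/j\leq0$. With $H=\dot A/A$,
$K=\dot\jmath/j$, $\theta=3H+nK$ and $\nu=n+3$, this reads
$$\dot\theta\leq-\left(3H^2+nK^2\right)\leq-\theta^2/\nu.\eqno(9)$$
If $J>0$ for $0\leq\tau<L$, then $\theta$ is finite there, and integration of
Eq.~(9) yields
$$-\frac{\nu}{L-\tau}\leq\theta\leq\frac{\nu}{\tau}.\eqno(10)$$

\subsection{An Integral Along a Long Geodesic}
We now define
$$W=A^{\epsilon-1}J^{\epsilon/2},\hspace{8mm}
\xi=\frac{\dot W}{W}=(\epsilon-1)H+\frac{n\epsilon}{2}K,\eqno(11)$$
and show that $\int W\,d\tau$ is large whenever $L$ is large.

By Eq.~(9), $\dot\theta-\theta\xi\leq-Q$, where $Q=3H^2+nK^2+\theta\xi$.
Explicitly,
$$Q(H,K)=3\epsilon H^2+n\left(\frac{5\epsilon}{2}-1\right)HK
+n\left(1+\frac{n\epsilon}{2}\right)K^2.\eqno(12)$$
The discriminant of this form is $n/4$ times the left side of Eq.~(6). Thus $Q$
is a perfect square, and {\it the ratio $\theta/W$ never increases}.

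Fix $\tau_1$ with $0<\tau_1\leq L/2$, and put
$$X=\frac{1}{\tau_1W(\tau_1)}\int_{\tau_1}^{L/2}W\,d\tau.\eqno(13)$$
For $\tau_1\leq\tau\leq L/2$, the monotonicity and Eq.~(10) give
$\theta(\tau)\leq\nu W(\tau)/[\tau_1W(\tau_1)]$. Therefore
$\int_{\tau_1}^\tau\theta\,d\tau'\leq\nu X$.

The Cauchy--Schwarz inequality and Eq.~(9) give $\xi^2\leq-\kappa\dot\theta$,
with $\kappa=(1-\epsilon)^2/3+n\epsilon^2/4$. We integrate by parts and use both
sides of Eq.~(10):
$$\int_{\tau_1}^\tau\tau'\xi^2d\tau'\leq\kappa\left[\tau_1\theta(\tau_1)
-\tau\theta(\tau)+\int_{\tau_1}^\tau\theta\,d\tau'\right]
\leq\kappa\nu(2+X).\eqno(14)$$
Since $2|\xi|\leq\tau\xi^2+1/\tau$, it follows that
$$W(\tau)\geq W(\tau_1)\,e^{-\kappa\nu(2+X)/2}\sqrt{\tau_1/\tau}.$$
Inserting this in Eq.~(13) we find
$Xe^{\kappa\nu(2+X)/2}\geq2\left(\sqrt{L/(2\tau_1)}-1\right)$. Consequently
$$\int_{\tau_1}^{L/2}W\,d\tau\geq\tau_1W(\tau_1)\,\Psi(L/\tau_1),\eqno(15)$$
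where $\Psi$ is an increasing, unbounded function which depends only on $n$.

\section{The Limiting Law of Expansion}
In this section we prove the main result.

{\it Let the metric (2) satisfy Eqs.~(3) and (4). If $t_1=\infty$, or if $S$ is
unbounded, then}
$${\cal I}\equiv\int_{t_0}^{t_1}\frac{dt}{S^{1/m_n}}=\infty.\eqno(16)$$

For $t_1=\infty$ and bounded $S$ there is nothing to prove. We therefore suppose
that $S$ is unbounded and ${\cal I}<\infty$, and derive a contradiction. We
first show that $B$ contains arbitrarily long timelike geodesics. We then
estimate in two ways the integral of $W$ over the geodesics converging on a late
event. Comparison from a distant point is a classical device [14,15]. The new
element is the weight $W$, which connects it with Eq.~(3).

Since $Y$ is compact, the part $t>t_0$ of $B$ is globally hyperbolic. Let
$\Sigma$ be the slice $t=t_0$, and let $d$ denote the Lorentzian distance in
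$B$, that is, the greatest proper time. We use two standard facts [13,16,17].

(i) Every event later than $\Sigma$ is joined to $\Sigma$ by a longest curve.
This is a timelike geodesic orthogonal to $\Sigma$, with no focal point before
its end.

(ii) Let $z$ be an event. For $q$ in the chronological past of $z$, outside a
closed set of measure zero, there is a unique longest geodesic from $q$ to $z$,
and it has no point conjugate to $z$. The function $d(q,z)$ is smooth at such
$q$, and its gradient is the future unit tangent of that geodesic.

\subsection{Existence of Long Geodesics}
Introduce the conformal time, $d\eta=dt/S$. The null hypersurfaces
$x^1-\eta=\mbox{const}$ have the affinely parametrized generators
$A^{-2}(\partial_\eta+\partial_1)$, along which $y$ is constant. The area
element of their sections is $\mu=A^2\sqrt h$, so their expansion is
$A^{-2}\partial_\eta\ln\mu$.

By Eq.~(4) and the null Raychaudhuri equation, this expansion does not increase.
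As $Y$ is compact, it is less than a constant $C>0$. In terms of $t$, this says
that $\partial_t\mu\leq CA^3\Omega\sqrt h$. Now $\int_Y\mu\,d^ny=ZS^2$, and
therefore
$$Z\left[S^2(t)-S^2(t_0)\right]\leq C\int_BA^3dB.\eqno(17)$$
Since $S$ is unbounded, the integral on the right is infinite.

Suppose that $d(\Sigma,z)\leq L$ for all $z$. We use the usual volume comparison
[16], a form of which is also used in Ref.~12. Along the geodesics orthogonal to
$\Sigma$, up to the first focal point, $\theta=d\ln(A^3J)/d\tau$ does not exceed
its maximum on $\Sigma$. Hence $A^3J$, with $J=1$ on $\Sigma$, is uniformly
bounded for $\tau\leq L$. By (i) these segments cover $B$, so $\int_BA^3dB$ is
finite, which is false. Accordingly there are events $z_i$ with
$L_i=d(\Sigma,z_i)\rightarrow\infty$.

\subsection{Geodesics Converging on a Late Event}
Let $\gamma_i$ be a longest geodesic from $\Sigma$ to $z_i$. All geodesics
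orthogonal to $\Sigma$ exist for some common proper time $2\delta>0$. After
passing to a subsequence, the $\gamma_i$ converge on $[0,2\delta]$ to one of
them, $\gamma$.

Choose an open coordinate box $U$ about $\gamma(\delta)$, whose closure is
compact and lies in the region $t>t_0$ and in the chronological past of
$\gamma(3\delta/2)$. We write $|U|$ for its volume. For large $i$, $U$ lies in
the past of $\gamma_i(2\delta)$. The function $f_i(q)=d(q,z_i)$ then satisfies
$$L_i-2\delta\leq f_i\leq L_i\quad\mbox{on }U.\eqno(18)$$
The lower bound is obtained by passing through $\gamma_i(2\delta)$. The upper
bound holds because a curve from $q$ to $z_i$ can be prolonged back to $\Sigma$.

For almost every $q$ in $U$ we have the geodesic of (ii). We must make sure that
not too many of these geodesics become nearly null as $i\rightarrow\infty$. Let
$\Gamma(q)=\Omega\,dt/d\tau$ be the Lorentz factor at $q$. By (ii),
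$\partial_tf_i=-\Omega\Gamma$. The function $f_i$ is monotonic along each line
$y=\mbox{const}$, so Eq.~(18) gives $\int\Omega\Gamma\,dt\leq2\delta$ on almost
every such line in $U$. Thus $\int_U\Gamma\,dB$ is bounded independently of $i$.
It follows that, for a fixed $\Gamma_0$, we have $\Gamma\leq\Gamma_0$ on a
subset $U_i$ of volume at least $|U|/2$.

The initial tangents of the geodesics from $U_i$ lie in a fixed compact set.
Hence there is a $\tau_1>0$, independent of $i$ and $q$, such that these
geodesics remain in a fixed compact part of $B$ for $0\leq\tau\leq\tau_1$. There
$A$ lies between two positive constants.

Let $J_q(\tau)$ be the transverse volume element of the family converging on
$z_i$, along the geodesic from $q$, normalized by $J_q(0)=1$. It is positive for
$\tau<L=f_i(q)$. For large $i$ we have $L\geq2\tau_1$, and the left side of
Eq.~(10) gives
$$A^3(\tau_1)J_q(\tau_1)\geq A^3(0)\left(1-\tau_1/L\right)^\nu
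\geq2^{-\nu}A^3(0).$$
Thus $W(\tau_1)\geq W_0>0$ for all $q$ in $U_i$, with $W_0$ independent of $i$.
Put $I(q)=\int_0^{f_i(q)}W\,d\tau$. Equation (15) now yields
$$\int_UI\,dB\geq\frac{|U|}{2}\,\tau_1W_0\,
\Psi\left(\frac{L_i-2\delta}{\tau_1}\right)\longrightarrow\infty.\eqno(19)$$

\subsection{The Upper Estimate}
We next bound the same integral from above. Since $A=\Omega S$ and
$1-\epsilon=1/m_n$,
$$W=S^{-1/m_n}\left(\Omega J_q\right)^{\epsilon/2}
\left(\frac{1}{\Omega}\right)^{1-\epsilon/2}
\leq S^{-1/m_n}\left(\Omega J_q+\frac{1}{\Omega}\right).\eqno(20)$$
On a timelike curve $d\tau\leq\Omega\,dt$. The second term therefore contributes
at most ${\cal I}$ to $I(q)$.

For the first term we use geodesic polar coordinates about $z_i$. Let $v$ be a
past unit vector at $z_i$. Let $\rho$ be the proper time along its geodesic,
restricted to the range in which the geodesic lies in $B$ and is longest. By
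(ii) these coordinates cover the past of $z_i$ once, up to a set of measure
zero. Write $dB={\cal J}(\rho,v)\,d\rho\,dv$. For $q=(\rho,v)$ we have
$J_q(\tau)={\cal J}(\rho-\tau,v)/{\cal J}(\rho,v)$. With
$D=S^{-1/m_n}\Omega$, we obtain
$$\int_UdB\int_0^{f_i(q)}DJ_q\,d\tau
=\int_Ud\rho\,dv\int_0^\rho D(\rho',v){\cal J}(\rho',v)\,d\rho'
\leq2\delta\int_BD\,dB,\eqno(21)$$
because on $U$ the variable $\rho=f_i$ is confined to an interval of length
$2\delta$. By Eq.~(8) the last integral equals $Z{\cal I}$. Altogether
$$\int_UI\,dB\leq\left(|U|+2\delta Z\right){\cal I}.\eqno(22)$$
This bound does not depend on $i$, and so it contradicts Eq.~(19). The proof of
Eq.~(16) is complete.

\subsection{Rates of Expansion}
For an expanding universe let ${\cal H}=d\ln S/dt$. The ratio of the
four-dimensional pressure to the energy density is
$w=-1-\frac23{\cal H}^{-2}d{\cal H}/dt$. For $t_1=\infty$, Eq.~(16) gives
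$$\liminf_{t\rightarrow\infty}\frac{S}{t^m}=0\quad(m>m_n),\hspace{8mm}
\limsup_{t\rightarrow\infty}w\geq w_n\equiv-1+\frac{2}{3m_n}.\eqno(23)$$
The second statement follows from the first, since $w\leq-1+2/(3m)$ at late
times implies ${\cal H}\geq m/(t+\mbox{const})$. In particular, de Sitter and
asymptotically de Sitter expansions are excluded. Equation (16) also excludes a
big rip, in which $S\rightarrow\infty$ at a finite $t_1$.

The flatness of the three-space was used only for Eq.~(17). For a hyperbolic
three-space we replace the planes $x^1=\mbox{const}$ by expanding horospheres.
This adds a positive term to the null expansion, and Eq.~(17) remains true. For
a unit three-sphere, assume that $S$ is bounded away from zero. Then
${\cal I}<\infty$ makes the range of $\eta$ finite, and we may start so late
that this range is less than $\pi/4$. Expanding spheres of initial radius
$\pi/4$ then serve the same purpose. Equation (16) thus holds in these cases too.

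\section{Inflation from Massless Scalar Fields}
We now show that the exponent in Eq.~(16) is the best possible, and we give
matter which produces the expansion.

{\it For every $m$ with $1<m<m_n$ there is a theory of minimally coupled scalar
fields, with positive kinetic terms and no potential, which has a solution
$S\propto t^m$. Every expanding solution of the form (27) below approaches this
power law.}

The power-law metrics are those of Russo and Townsend [8], who read the stress
tensor off the metric. Scalar fields proportional to the coordinates have been
used before, both for compactification [18] and in four-dimensional cosmology
[19].

\subsection{Field Equations}
The fields $\Phi^I$ are a scalar $\phi$, three scalars $\chi^k$, and $n$ angles
$\zeta^a$. The action is
$$\int\sqrt{-g}\left(R-G_{IJ}\,\partial_M\Phi^I\partial^M\Phi^J\right)
d^{4+n}x,\eqno(24)$$
with
$$G_{IJ}\,d\Phi^Id\Phi^J=\beta\,d\phi^2+e^{2(p-1)\phi}d\chi^kd\chi^k
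+e^{2(r-1)\phi}d\zeta^ad\zeta^a.\eqno(25)$$
The constants satisfy
$$p>1,\hspace{6mm}r>0,\hspace{6mm}\beta=3p(1-p)+nr(1-r)>0.\eqno(26)$$
The Einstein equations are $R_{MN}=G_{IJ}\partial_M\Phi^I\partial_N\Phi^J$, so
Eq.~(4) holds for {\it every} solution. The dominant energy condition holds as
well, since at each event the stress tensor is a sum of those of free massless
scalars.

Let $Y$ be a torus, and put
$$ds^2=-d\tau^2+A^2(\tau)\,d{\bf x}^2+j^2(\tau)\,d{\bf y}^2,\hspace{5mm}
\phi=\phi(\tau),\ \ \chi^k=x^k,\ \ \zeta^a=y^a.\eqno(27)$$
For $n=3$ this is the metric of Krori {\it et al.}, apart from the sign of the
last term. The equations for $\chi^k$ and $\zeta^a$ hold identically. With
$P_1=e^{2(p-1)\phi}/A^2$ and $P_2=e^{2(r-1)\phi}/j^2$, the remaining ones are
$$\dot H+\theta H=P_1,\hspace{8mm}\dot K+\theta K=P_2,\eqno(28)$$
$$\dot\theta=-\left(3H^2+nK^2+\beta\dot\phi^2\right),\eqno(29)$$
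$$\beta\left(\ddot\phi+\theta\dot\phi\right)=-3(p-1)P_1-n(r-1)P_2.\eqno(30)$$

\subsection{The Power-Law Solution}
Let $\sigma=3p+nr$, so that $3p^2+nr^2+\beta=\sigma$. Substitution shows that
$$A=\frac{\tau^p}{\sqrt{p(\sigma-1)}},\hspace{6mm}
j=\frac{\tau^r}{\sqrt{r(\sigma-1)}},\hspace{6mm}\phi=\ln\tau\eqno(31)$$
solves Eqs.~(28)--(30). Equation (3) is satisfied by $\Omega=j^{-n/2}$, which
gives $dt=j^{n/2}d\tau$ and $S=Aj^{n/2}$. Hence
$$S\propto t^m,\hspace{8mm}m=\frac{2p+nr}{2+nr},\eqno(32)$$
and $m>1$ exactly when $p>1$.

To find the range of $m$, we evaluate the form (12) at $H=p$, $K=r$:
$$\beta+Q(p,r)=\sigma\left(1+\frac{nr}{2}\right)
\left(1-\frac{m}{m_n}\right).\eqno(33)$$
The square $Q$ has a negative mixed term, so it vanishes on a ray in the
quadrant $p,r>0$. Along this ray $\beta$ is positive between the origin and a
point at which $\beta=0$, and at that point $m=m_n$ by Eq.~(33). Since $m=0$ at
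the origin, every value $1<m<m_n$ occurs with Eq.~(26) satisfied.

At the end point the metric (31) has $R_{\tau\tau}=0$ and a positive spatial
Ricci tensor. It therefore satisfies Eq.~(4), with $S\propto t^{m_n}$. Thus
Eq.~(16) becomes false if $1/m_n$ is replaced by any larger number.

\subsection{Approach to the Power Law}
We use expansion-normalized variables and a monotonic function, as is customary
for homogeneous cosmologies [20]. From Eqs.~(28) and (29),
$$\theta^2=3H^2+nK^2+\beta\dot\phi^2+3P_1+nP_2,$$
so $\theta$ never vanishes. We call a solution expanding if $\theta>0$. Put
$${\bf v}=(H,K,\dot\phi)/\theta,\hspace{6mm}{\bf v}_*=(p,r,1)/\sigma,
\hspace{6mm}\Pi_k=P_k/\theta^2,$$
and form scalar products with the weights $(3,n,\beta)$. Then
$|{\bf v}_*|^2=1/\sigma<1$, and
$$3\Pi_1+n\Pi_2=1-|{\bf v}|^2,\hspace{8mm}
\frac{d}{d\tau}\frac{1}{\theta}=|{\bf v}|^2<1.\eqno(34)$$
Hence $\theta$, $H$, $K$ and $\dot\phi$ stay bounded, the solution exists for
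all later times, and $N=\int\theta\,d\tau$ tends to infinity.

Let a prime denote $d/dN$. Equations (28)--(30) become the autonomous system
$${\bf v}'=-\left(1-|{\bf v}|^2\right){\bf v}+\left(\Pi_1,\ \Pi_2,\
-\frac{3(p-1)\Pi_1+n(r-1)\Pi_2}{\beta}\right),$$
$$(\ln\Pi_1)'=2\left[(p-1)v_3-v_1+|{\bf v}|^2\right],\hspace{4mm}
(\ln\Pi_2)'=2\left[(r-1)v_3-v_2+|{\bf v}|^2\right].$$
For $\lambda={\bf v}\cdot{\bf v}_*$ and
$\Pi=\Pi_1^{3p/\sigma}\Pi_2^{nr/\sigma}$ they give
$$\lambda'=\left(1-|{\bf v}|^2\right)\left(|{\bf v}_*|^2-\lambda\right),
\hspace{8mm}(\ln\Pi)'=2\left(|{\bf v}|^2-\lambda\right).\eqno(35)$$
The function $\Lambda=\Pi/(1-\lambda)^2$ accordingly satisfies
$$(\ln\Lambda)'=\frac{2}{1-\lambda}\left[(1-\lambda)^2
-\left(1-|{\bf v}|^2\right)\left(1-|{\bf v}_*|^2\right)\right].\eqno(36)$$
The product in the bracket is at most
$[1-\frac12(|{\bf v}|^2+|{\bf v}_*|^2)]^2$. This is less than $(1-\lambda)^2$
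unless ${\bf v}={\bf v}_*$, in which case the bracket vanishes.

Thus $\Lambda$ never decreases. Since $1-\lambda\geq1-|{\bf v}_*|$ and
$\Pi_k<1$, both $\Pi_1$ and $\Pi_2$ stay away from zero. The orbit therefore
lies in a compact set on which $\ln\Lambda$ is smooth. On its limit set
$\Lambda$ is constant, so ${\bf v}={\bf v}_*$ there. The equation
${\bf v}'=0$ then fixes $\Pi_1$ and $\Pi_2$ at their values for the solution
(31).

By Eq.~(34), $\tau\theta\rightarrow\sigma$. Hence $\tau H\rightarrow p$ and
$\tau K\rightarrow r$, and Eq.~(28) gives $\tau^2\dot H\rightarrow-p$ and
$\tau^2\dot K\rightarrow-r$. It follows that $t{\cal H}\rightarrow m$ and
$w\rightarrow-1+2/(3m)$, as claimed.

\subsection{The Ratio of the Volumes}
In seven dimensions we may take $p=7/6$ and $r=1/3$. Then $\beta=1/12$ and
$m=10/9$. The comoving volume is proportional to $S^3$, so at the times $t=T_1$
and $t=T_2$ after the Big Bang
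$$V_2/V_1=\left(T_2/T_1\right)^{10/3}.\eqno(37)$$
For $T_1=10^{-42}$ sec and $T_2=10^{-27}$ sec, both later than the Planck time,
this equals $10^{50}$. Equation (1) gives only $10^{7.5}$ for the same times.

\section{Expansion During a Finite Time}
Equation (16) is a statement about the remote future. In this section we show
that it cannot be supplemented by a bound on the number of e-folds.

{\it Let $S(t)>0$ be smooth on a finite closed interval, with ${\cal H}>0$ and
$w<1$. For every $n\geq1$ there is a metric (2) with exactly this scale factor
and with a flat internal torus, which satisfies Eq.~(3) and solves a theory of
the form (24) with positive definite $G_{IJ}$.}

In particular, the strong and dominant energy conditions hold at every event.
The construction uses the fact, familiar from inhomogeneous cosmology [21], that
an average of decelerating regions can accelerate. It is enough to take $n=1$,
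since a static flat torus can be added afterwards.

\subsection{Decelerating Regions}
A prime now denotes $d/d\eta$. For the five-dimensional metric
$M^{2/3}(\eta)(-d\eta^2+d{\bf x}^2+dy^2)$, the nonzero components of the Ricci
tensor are
$$R_{\eta\eta}=-\frac43(\ln M)'',\hspace{8mm}
R_{11}=R_{22}=R_{33}=R_{yy}=\frac{M''}{3M}.\eqno(38)$$
Call $M$ {\it admissible} if $M>0$, $M''>0$ and $(\ln M)''<0$ on the given
interval. This property is preserved by positive constant factors, and by
perturbations that are small in the $C^2$ norm.

The function $\psi(\eta)=\ln(1+e^\eta)$ has $\psi''>0$ and
$\psi\psi''-\psi'^2=e^\eta(\psi-e^\eta)/(1+e^\eta)^2<0$. Hence every function
$\psi(a\eta+b)$ with $a>0$ is admissible.

\subsection{Superposition}
Put $F=S^2$. Then $F'=2S^3{\cal H}>0$ and $F''=3(1-w)S^4{\cal H}^2>0$. Fix
$\alpha>0$ so small that $F_1=F-\alpha\psi$ and its first two derivatives are
still positive.

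Extend $F_1$ to a $C^2$ function on the whole line, with $F_1''\geq0$ of compact
support, and equal to a constant $F_0>0$ near $-\infty$. For this we let $F_1'$
rise from zero within a short enough stretch to the left of the interval. Then,
in the $C^2$ norm on the interval,
$$F_1(\eta)=\lim_{a\rightarrow\infty}\left[\frac{F_0}{\ln2}\,\psi(\eta/a)
+\frac1a\int F_1''(u)\,\psi\left(a(\eta-u)\right)du\right].\eqno(39)$$
Indeed, the first term tends to $F_0$, and the second is the convolution of
$F_1-F_0$ with the probability density $a\psi''(a\eta)$. Taking Riemann sums, we
see that $F_1$ is a $C^2$ limit of finite sums $\sum c_k\psi(a_k\eta+b_k)$ with
$a_k,c_k>0$.

Given such a sum, choose smooth functions $a(y)>0$ and $b(y)$ of period 1, such
that $(a,b)$ takes all the values $(a_k,b_k)$ and equals $(1,0)$ on some arc.
Choose a smooth periodic weight $\omega(y)>0$ concentrated, with masses $c_k$,
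near points where those values are taken. In this way the error
$$E(\eta)=F_1(\eta)-\int_0^1\omega(y)\,\psi\left(a(y)\eta+b(y)\right)dy$$
is made as small as we wish in $C^2$. Let $\omega_1(y)\geq0$ be smooth,
supported in the arc, and of integral 1. Define
$$M(\eta,y)=\omega\,\psi(a\eta+b)+\omega_1\left[\alpha\psi(\eta)+E(\eta)\right].
\eqno(40)$$
Then $\int_0^1M\,dy=F$ exactly.

Off the arc, $M$ is admissible for each $y$. On the arc it is a positive
multiple of $\psi+\omega_1E/(\omega+\alpha\omega_1)$, and the coefficient of $E$
is at most $1/\alpha$. Hence it is admissible there too, once $E$ is small
enough.

\subsection{The Metric and Its Source}
We now let $y$ have a large period $\ell$, and take
$$ds^2=M^{2/3}(\eta,y/\ell)\left(-d\eta^2+d{\bf x}^2+dy^2\right).\eqno(41)$$
This has the form (2), with $\Omega=M^{1/3}/S$ and $\sqrt h=M^{1/3}$. Equation
(3) holds with $Z=\ell$.

Each derivative with respect to $y$ brings a factor $1/\ell$. The Ricci tensor
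therefore differs from Eq.~(38) by terms of order $1/\ell$, uniformly. By
compactness the quantities (38) have a positive lower bound, which is
independent of $\ell$. Thus $R_{MN}$ is positive definite for large $\ell$.

For the source we use an observation found in the work of DeTurck and Koiso
[22]. Take the five fields $\Phi^I$ equal to the coordinates, and
$G_{IJ}=R_{IJ}$. The Einstein equations of the action (24) then hold by
definition. The divergence of the stress tensor is proportional to
${\cal E}_I\partial_N\Phi^I$, where ${\cal E}_I=0$ are the scalar field
equations. It vanishes by the Bianchi identities, and $\partial_N\Phi^I$ is
invertible, so ${\cal E}_I=0$. This completes the construction.

\section{Properties of Inflation Without Antigravity}
We close by comparing these results with earlier ones, and by stating their
limits.

(a) Equation (1) corresponds to $m=1/6$. With attractive gravity the largest
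lasting exponent is $1$ in four dimensions and $m_n$ in $4+n$ dimensions. It
stays below $1.254$ for all $n$.

(b) The number $w_n$ is Wesley's threshold [6], and $m_n$ is the largest
exponent of Russo and Townsend [8]. What is new is that this limit holds for all
metrics (2), and for scale factors of any form.

(c) For lasting expansion, Eq.~(23) answers the question of Ref.~10. It needs
neither the dominant energy condition nor any assumption about the metric at
infinity. The de Sitter example of Ref.~10 is not in conflict with it. That
example has $R_{00}\geq0$, but, as is shown there, the sum of its energy density
and pressure is negative somewhere. It therefore violates Eq.~(4).

(d) Equation (16) is the sharp counterpart, for the ordinary strong energy
condition, of Tonioni's theorem [12]. The solutions of Section 4 have an event
horizon, so they must violate his strengthened condition. We do not claim that
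the action (24) comes from a supergravity.

(e) The theory of Section 4 has a fixed Lagrangian with two parameters, and the
local scale factor $A$ itself accelerates. However, the extra dimensions grow,
and stability has been proved only within the class (27). The end of inflation
and the spectrum of perturbations have not been treated.

(f) Section 5 shows that the bounds of Refs.~6 and 7 on the number of e-folds
fail without the pointwise restriction. Even $w<-1$ is possible for a finite
time. In those solutions $G_{IJ}$ is adapted to the given $S(t)$, the circle is
long, and the acceleration is an effect of the average (3). They are
counterexamples to a general bound, and are not offered as models of our
Universe.

\section{Appendix: Table of the Limiting Exponents}
The following values are obtained from Eqs.~(5) and (23). The last column is the
number of decades of cosmic time in which the limiting power law multiplies the
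volume by $10^{50}$. For Eq.~(1) that number is 100.
\begin{center}
\begin{tabular}{ccccc}
$n$&$\epsilon$&$m_n$&$w_n$&$50/(3m_n)$\\ \hline\hline
1&0.0589&1.063&$-0.373$&15.7\\
2&0.0911&1.100&$-0.394$&15.1\\
3&0.1115&1.125&$-0.408$&14.8\\
6&0.1436&1.168&$-0.429$&14.3\\
7&0.1498&1.176&$-0.433$&14.2\\
$\infty$&0.2020&1.253&$-0.468$&13.3\\ \hline
\end{tabular}
\end{center}

\section*{References}
1. A.H. Guth, {\it Phys. Rev. D} {\bf 23}, 347 (1981).\newline
2. M. Carmeli, Aspects of cosmological relativity, arXiv:gr-qc/9907080
(1999).\newline
3. G.W. Gibbons, Aspects of supergravity theories, in: {\it Supersymmetry,
Supergravity and Related Topics}, World Scientific (1985).\newline
4. J. Maldacena and C. Nu\~nez, {\it Int. J. Mod. Phys. A} {\bf 16}, 822
(2001).\newline
5. P.K. Townsend and M.N.R. Wohlfarth, Accelerating cosmologies from
compactification, {\it Phys. Rev. Lett.} {\bf 91}, 061302 (2003).\newline
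6. D.H. Wesley, Oxidised cosmic acceleration, arXiv:0802.3214 (2008).\newline
7. P.J. Steinhardt and D. Wesley, Dark energy, inflation and extra dimensions,
arXiv:0811.1614 (2008).\newline
8. J.G. Russo and P.K. Townsend, Late-time cosmic acceleration from
compactification, {\it Class. Quantum Grav.} {\bf 36}, 095008 (2019).\newline
9. R. Koster and M. Postma, A no-go for no-go theorems prohibiting cosmic
acceleration in extra dimensional models, arXiv:1110.1492 (2011).\newline
10. J.G. Russo and P.K. Townsend, Time-dependent compactification to de Sitter
space: a no-go theorem, {\it JHEP} {\bf 06}, 097 (2019).\newline
11. M.M. Faruk, Time dependent string compactification: towards bouncing
cosmology, arXiv:2603.07298 (2026).\newline
12. F. Tonioni, No cosmic horizons from a strengthened higher-dimensional strong
energy condition, arXiv:2610.22506 (2026).\newline
13. B. O'Neill, {\it Semi-Riemannian Geometry}, Academic Press (1983), Chapters
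7, 10 and 14.\newline
14. S.-T. Yau, {\it Indiana Univ. Math. J.} {\bf 25}, 659 (1976).\newline
15. J.-H. Eschenburg, The splitting theorem for space-times with strong energy
condition, {\it J. Diff. Geom.} {\bf 27}, 477 (1988).\newline
16. J.-H. Treude and J.D.E. Grant, Volume comparison for hypersurfaces in
Lorentzian manifolds and singularity theorems, arXiv:1201.4249 (2012).\newline
17. M. Braun and M. S\'alamo Candal, Comparison theory for Lipschitz spacetimes,
arXiv:2603.24195 (2026), Section 4, where the facts on the timelike cut locus of
a smooth spacetime are collected.\newline
18. M. Gell-Mann and B. Zwiebach, {\it Phys. Lett. B} {\bf 141}, 333
(1984).\newline
19. J. Lee {\it et al.}, De Sitter nonlinear sigma model and accelerating
universe, arXiv:0905.2653 (2009); S. Endlich, A. Nicolis and J. Wang, Solid
inflation, {\it JCAP} {\bf 10}, 011 (2013).\newline
20. J. Wainwright and G.F.R. Ellis, Eds., {\it Dynamical Systems in Cosmology},
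Cambridge University Press (1997).\newline
21. T. Buchert, {\it Gen. Rel. Grav.} {\bf 32}, 105 (2000); S. R\"as\"anen,
{\it JCAP} {\bf 11}, 003 (2006); A. Ishibashi and R.M. Wald, {\it Class. Quantum
Grav.} {\bf 23}, 235 (2006).\newline
22. D. DeTurck and N. Koiso, Uniqueness and non-existence of metrics with
prescribed Ricci curvature, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}
{\bf 1}, 351 (1984).
\end{document}
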